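# ψ-Epistemic Models of the $n$-Qubit Stabilizer Formalism Need $n^2/2$ Bits Even for Single-Qubit Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextuality is a candidate resource for quantum computation, yet the qubit stabilizer formalism is both contextual and efficiently simulable. Lillystone and Emerson gave a ψ-epistemic model of this formalism whose ontic states hold $n-1$ stabilizer generators, and asked whether almost complete knowledge of the state is unavoidable. We first construct an outcome deterministic model in which all non-orthogonal stabilizer states overlap and a prepared ontic state need not fix any generator. We then prove that almost all of the information is nevertheless needed, even for a single round of single-qubit $X$ and $Z$ measurements on graph states. Any model that returns a quantum-mechanically possible outcome with some fixed positive probability needs $(1/2-o(1))n^2$ bits. This matches the cost of storing the graph, and it survives the addition of $o(n)$ qubits of quantum memory. The best earlier bound for product measurements was $\Omega(n^2)$, at success probability $2/3$.

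## I. Introduction

Contextuality is necessary for quantum speed-up in magic-state schemes with odd-prime qudits [1]. For qubits its role is less clear, since the stabilizer formalism is contextual and still has an efficient classical simulation [2]. One way to measure its non-classicality is to ask what an ontological model of it must store.

Lillystone and Emerson [3] constructed an outcome deterministic ψ-epistemic model for every $n$, with a measurement update rule. Its ontic states contain $n-1$ generators, so distant non-orthogonal states never overlap in it [4]. They left open whether every ψ-epistemic model must encode almost the whole stabilizer group. Later models include the phase-space and polytope models of Refs. [5, 6] and the quadratic-size deterministic model of Ref. [7].

Two kinds of lower bound are known. Karanjai, Wallman and Bartlett [8] showed that an ontic state is compatible with at most $5\cdot3^{n-2}$ stabilizer states, which forces $n^2/2-O(n)$ bits. Their argument, like the related one of Gao *et al.* [9], rests on entangling measurements and the Mermin–Peres square, and it treats exact simulation. More recently Anselm, Ding, Gilboa and Grewal [10, Theorem A.2] considered graph states with product measurements made from Hadamard gates. They proved that sampling from the support with probability $2/3$ takes $\Omega(n^2)$ bits of one-way communication.

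In this paper we address both readings of the question of Ref. [3]. Theorem 1 gives a model showing that the generators themselves are not required. Theorem 2, our main result, shows that the information is required even for product measurements. It improves the bound for such measurements in three ways:

- It gives the optimal leading constant, $1/2$.
- It holds for every constant success probability, and for an exponentially small cross-entropy score.
- It allows the model a linear number of qubits.

Single-qubit Pauli observables have a non-contextual value assignment. The full leading-order memory cost of the stabilizer formalism therefore appears already in a fragment without state-independent contextuality.

## II. Preliminaries

Logarithms are to base 2, and vectors and matrices are over $\mathbb F_2$.

### A. Ontological models

An ontological model has a set $\Lambda$ of ontic states, which we take to be discrete. A preparation of $\psi$ samples $\lambda$ from a distribution $\mu_\psi$. Transformations act stochastically on $\Lambda$. A measurement samples an outcome and a new ontic state, given only $\lambda$ and the setting. The model is *outcome deterministic* if $\lambda$ and the setting fix the outcome.

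**Definition 1** [3, 4]. A model is *always-ψ-epistemic* if every ontic state lies in the support of at least two pure states. It is *pairwise ψ-epistemic* if the supports of any two non-orthogonal pure states intersect.

Our lower bound applies to a wider class. A *response rule* assigns to each choice of all $n$ measurement bases an arbitrary distribution over outcome strings. No locality or update rule is assumed. In any ontological model, each ontic state defines a response rule.

**Definition 2.** A *model with $q$ qubits* prepares, for each quantum state, a random $\lambda\in\Lambda$ together with a $q$-qubit state. Its outcome is obtained by a measurement of these qubits that depends only on $\lambda$ and the bases.

The case $q=0$ is classical. Shared randomness independent of the state and the bases may also be allowed, since our bounds hold for each of its values.

### B. The $n$-qubit stabilizer formalism

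A pure stabilizer state $\psi$ is the joint $+1$ eigenstate of a group $\mathcal S(\psi)$ of $2^n$ commuting signed Pauli operators. There are $2^{n^2/2+3n/2+O(1)}$ such states [2]. Non-orthogonal ones satisfy $|\langle\psi|\phi\rangle|^2=2^{-n}|\mathcal S(\psi)\cap\mathcal S(\phi)|$.

A Pauli observable $P$ has projectors $\Pi_k=(\mathbb I+(-1)^kP)/2$. Its outcome is certain if $\pm P\in\mathcal S(\psi)$, and uniform otherwise. The new stabilizer group is generated by $(-1)^kP$ and the old stabilizers that commute with $P$.

The graph state with adjacency matrix $A$ has amplitudes $2^{-n/2}(-1)^{\sum_{i<j}A_{ij}u_iu_j}$. We call an outcome *possible* if its Born probability is non-zero.

A matrix is *alternating* if it is symmetric with zero diagonal. A quadratic form $R:\mathbb F_2^t\to\mathbb F_2$ satisfies
$$R(u+x)=R(u)+R(x)+u^TB_Rx$$
for an alternating $B_R$, which determines $R$ up to a linear function.

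## III. A simple model via pairs of states

Aaronson *et al.* [11] obtained pairwise overlap in full quantum theory by treating one pair of states at a time, without state update. For stabilizer states a pair can also be updated.

An ontic state is $(\{\psi,\phi\},b)$, where $\psi\ne\phi$ are non-orthogonal stabilizer states, the pair is unordered, and $b$ is a bit.

- **Preparations.** To prepare $\psi$, draw $b$ uniformly and draw a partner $\phi$. The partner's probability is any positive function of $|\langle\psi|\phi\rangle|$.
- **Transformations.** A Clifford unitary acts on both states.
- **Measurements.** Call $k$ *admissible* if $\langle\psi|\Pi_k|\phi\rangle\neq0$. The two amplitudes sum to $\langle\psi|\phi\rangle$, so some outcome is admissible. If only one is, output it. Otherwise output $b$.
- **Update.** Project both states with $\Pi_k$. If the results coincide, draw a new partner as in a preparation. Redraw $b$.

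**Theorem 1.** This is an outcome deterministic, pairwise and always-ψ-epistemic model of the $n$-qubit stabilizer subtheory, using $n^2+3n+O(1)$ bits. For any $\eta>0$, the preparations can be chosen so that, with probability at least $1-\eta$, the states compatible with the prepared ontic state share no stabilizer other than $\mathbb I$.

*Proof.* Condition on any record of operations and outcomes, and let $\psi$ be the resulting quantum state. We show by induction that the pair contains $\psi$, that $b$ is uniform and independent of the partner, and that the partner's distribution is invariant under $\mathcal S(\psi)$. Preparations establish these properties and Clifford unitaries preserve them.

If $\pm P\in\mathcal S(\psi)$, only the correct outcome is admissible. Otherwise some $U\in\mathcal S(\psi)$ anticommutes with $P$, and $\langle\psi|\Pi_kU|\phi\rangle=\langle\psi|\Pi_{1-k}|\phi\rangle$. The map $(\phi,b)\mapsto(U\phi,1-b)$ then preserves the distribution and flips the outcome, so the outcome is uniform.

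A stabilizer of $\psi$ that commutes with $P$ preserves the outcome and commutes with $\Pi_k$. Also, $(-1)^kP$ fixes $\Pi_k\phi$. The projected partner is therefore invariant in distribution under the new stabilizer group. Replacing a coinciding partner by a fresh one preserves this invariance, which completes the induction.

Each ontic state lies in exactly two supports, and every non-orthogonal pair occurs. For the last claim, put weight at least $1-\eta$ on partners with $|\langle\psi|\phi\rangle|^2=2^{-n}$. ∎

The pair fixes no generator, but it does fix the quantum state up to one bit. The rest of the paper shows that a cost of this size is unavoidable.

## IV. A test with single-qubit measurements

Fix $\delta\in(0,1/2)$ and an integer $h\ge1$. Define the constants
$$K=\lceil5/\delta\rceil,\qquad\beta=K^{-2},\qquad m=128(h+5)K^2,\qquad\ell=10mK,$$
and put $t=\lfloor n/(\ell+10m)\rfloor$ and $\nu=\ell t$. Throughout, $n$ is large in terms of $\delta$ and $h$.

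### A. A small family of quadratic forms

**Lemma 1.** There are $5mt$ pairs $g_j,g_j'\in\mathbb F_2^t$ with the following properties. Let $\mathcal R$ be the span of the forms $(g_j\cdot u)(g_j'\cdot u)$ and all linear functions, and let $\mathcal B=\{B_R:R\in\mathcal R\}$.

(a) If $\sum_{i=1}^{2m}w_iw_i^T\neq0$, then $\mathbb E_{R\in\mathcal R}(-1)^{\sum_iR(w_i)}=0$.

(b) For any $x_1,\dots,x_h$, the tuple $(Bx_1,\dots,Bx_h)$ has the same distribution for uniform $B\in\mathcal B$ as for a uniform alternating $B$.

*Proof.* If $M\ne0$, a random pair has $g^TMg'=1$ with probability at least $1/4$. Since $2^{2mt}(3/4)^{5mt}<1$, some choice of pairs detects in this way every non-zero $M=\sum_{i\le 2m}w_iw_i^T$. For $R=(g\cdot u)(g'\cdot u)$ we have $\sum_iR(w_i)=g^TMg'$, which gives (a).

At $B=gg'^T+g'g^T$, the functional $\sum_iu_i^TBx_i$ equals $g^TMg'$ with $M=\sum_i(u_ix_i^T+x_iu_i^T)$. This $M$ is a sum of $3h\le2m$ matrices $ww^T$. So the functional vanishes on $\mathcal B$ exactly when $M=0$, that is, when it vanishes on all alternating matrices. Both tuples in (b) are thus uniform on the same subspace. ∎

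We will use (b) as follows. Let $x_1,\dots,x_{h-1}$ be linearly independent with span $L$, let $A'$ be alternating, and let $\mathcal E$ be the event that $Bx_i=A'x_i$ for all $i<h$. Then
$$\Pr[\mathcal E]\ge2^{-(h-1)t},\qquad\Pr[Bx=A'x\mid\mathcal E]=2^{h-t}\quad(x\notin L).\tag1$$
Indeed, in a basis that starts with $x_1,\dots,x_{h-1},x$, the column of $x$ has $h$ determined entries and $t-h$ free ones.

### B. The states and measurements

Divide $\nu$ *data* vertices into $t$ classes of size $\ell$. For each $j$ add two *ancilla* vertices joined by an edge. Join the first to all of class $a$ whenever $(g_j)_a=1$, and join the second in the same way using $g'_j$. The remaining $O(1)$ vertices are isolated.

Let $\mathcal G$ be the set of graphs obtained by choosing freely the edges between data vertices of different classes. Since $\nu/n\to K/(K+1)$,
$$N:=\log|\mathcal G|=\ell^2\binom t2\ge\Big(\frac12-\frac1K\Big)n^2.\tag2$$

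A *setting* consists of a *transversal* $W$, containing one vertex from each class, and a string $s\in\mathbb F_2^{5mt}$. We measure $X$ on $W$ and on the ancilla pairs with $s_j=1$, and $Z$ everywhere else. As in measurement-based computation [12], the ancillas implement gates on $W$.

Put $B=\sum_js_j(g_jg_j'^T+g_j'g_j^T)$, which is uniform in $\mathcal B$ when $s$ is uniform. For $A\in\mathcal G$, let $A_W$ be the $t\times t$ submatrix on $W$. Let $G_A$ be the $\nu\times t$ submatrix with all data rows and with columns $W$. Let $Q_A(u)=\sum_{a<b}(A_W)_{ab}u_au_b$.

**Lemma 2.** The setting and outcome determine, without reference to $A$, a vector $y\in\mathbb F_2^\nu$ and a form $R\in\mathcal R$ with $B_R=B$, such that the Born probability $p$ of the outcome satisfies
$$2^np=\sum_{x\in\ker(A_W+B)}(-1)^{\Theta(x)},\qquad\Theta(x)=Q_A(x)+y\cdot G_Ax+R(x).$$
The outcome is possible exactly when $\Theta$ vanishes on this kernel.

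*Proof.* Let $y$ list the $Z$ outcomes on the data, with zeros on $W$, and let $u$ be the computational basis variable on $W$. Up to a constant, the data edges give the exponent $Q_A(u)+y\cdot G_Au$.

Ancilla pair $j$, with basis variables $e,e'$, gives the exponent $ee'+e\gamma+e'\gamma'$. Here $\gamma$ and $\gamma'$ are $g_j\cdot u$ and $g'_j\cdot u$ plus constants determined by $y$. Measuring the pair in $Z$ leaves an affine exponent in $u$. Measuring it in $X$, with outcomes $o,o'$, gives
$$\tfrac12\sum_{e,e'}(-1)^{ee'+e(\gamma+o)+e'(\gamma'+o')}=(-1)^{(\gamma+o)(\gamma'+o')}.$$
The $X$ outcomes on $W$ add a linear term. The amplitude is therefore $\pm2^{-(n+t)/2}\sum_u(-1)^{\Theta(u)}$, with $R$ as claimed. Squaring, and summing over $u$ at fixed difference $x$, gives the formula. The last statement holds because $\Theta$ is linear on the kernel. ∎

### C. The score

Given $A$, the *test* chooses $W$ uniformly, chooses linearly independent $x_1,\dots,x_h\in\mathbb F_2^t$ uniformly, and chooses $s$ uniformly subject to $Bx_i=A_Wx_i$ for all $i$. The model receives only the setting. The *score* of a response rule is
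$$F(A)=\mathbb E\,(-1)^{\Theta(x_h)},$$
and $F_W(A)$ is the same expectation conditioned on $W$. Quantum theory has score 1.

A possible outcome makes $\Theta$ vanish on the span of the $x_i$. The test is symmetric under changes of basis of this span. Averaging $(-1)^\Theta$ over the span therefore gives
$$\Pr[\text{outcome is possible}]\le2^{-h}+(1-2^{-h})F(A).\tag3$$
For $h=1$ the score is also a multiple of the linear cross-entropy benchmark, used for memory bounds in Ref. [13]. If $W$ and $s$ are uniform and independent of $A$, then Lemma 2 and Eq. (1) give
$$\mathbb E[2^np]-1=(2-2^{1-t})F(A).\tag4$$

### D. Features of the test

The overlap bound of Ref. [8] is false for these measurements. The rule that always answers $+1$ gives a possible outcome on all $2^{\lfloor n^2/4\rfloor}$ bipartite graph states with a fixed balanced bipartition, because the relevant amplitude is proportional to $\sum_{u,v}(-1)^{u^TMv}>0$. The ancillas are there to defeat rules of this kind.

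The main difficulty is the vector $y$. The model chooses it after seeing $s$, and it has many more bits than $s$. A union bound over all outcomes is therefore of no use. We will show that only $2^{5t}$ choices of $y$ matter.

## V. A bound for a single transversal

We need two lemmas, proved in the appendices.

**Lemma 3.** Let $f:\mathbb F_2^t\times\mathbb F_2^t\to\mathbb R$ satisfy $|f|\le\tau\le1$ and $\sum_z|f(x,z)|\le1$ for all $x$. Put $\Phi_f(R)=\sum_xf(x,B_Rx)(-1)^{R(x)}$. Then
$$\mathbb E_{R\in\mathcal R}\,\Phi_f(R)^m\le4^{m^2}\tau^{m/8}.$$

For a set $S$ of $\nu\times t$ matrices, let $H(S)\subseteq\mathbb F_2^\nu$ be the span of the columns of all $G+G'$ with $G,G'\in S$. Let $p^S_x$ be the distribution of $Gx$ for uniform $G\in S$. It is supported on a single coset of $H(S)$.

**Lemma 4.** For every $\ell\geq1$ and $\alpha>0$ there is $c_0>0$ such that the following holds for large $t$ and $\nu=\ell t$. Every non-empty set $S_0$ of $\nu\times t$ matrices has a subset $S$ with $|S|\ge2^{-\alpha t\nu}|S_0|$ and
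$$\Pr_{G\in S,\ x\in\mathbb F_2^t}\Big[p^S_x(Gx)\ge\frac{2^t}{|H(S)|}\Big]\le2^{-c_0t}.$$

Take $\alpha=\beta/(4\ell)$. Fix $0<c_1<\min(c_0,\beta/128)$ and put $\varepsilon=2^{-c_1t}$.

**Lemma 5.** Fix a response rule and a transversal $W$. The graphs with $|F_W(A)|\ge\varepsilon$ have at most $2^{\beta t^2}$ distinct submatrices $A_W$.

*Proof.* Suppose there are more, and keep one graph for each submatrix. At least half of these graphs have scores of the same sign. We take it to be positive, as the other case is identical.

*Choosing a regular set.* By averaging, there are $x_1,\dots,x_{h-1}$ such that a fraction $\varepsilon/2$ of these graphs score at least $\varepsilon/2$ conditioned on those vectors. Among them, keep the graphs with the most common value of $(A_Wx_i)_{i<h}$. For large $t$ at least $2^{3\beta t^2/4}$ graphs remain. They all define the same span $L$ and event $\mathcal E$ in Eq. (1).

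Apply Lemma 4 to their matrices $G_A$, which are distinct because $G_A$ contains $A_W$. This gives a set $S$ of at least $2^{\beta t^2/2}$ graphs. Write $H=H(S)$, and let $A$ be uniform in $S$ from now on.

By Eq. (1), the conditional score of $A$ equals
$$\frac{2^{t-h}}{2^t-2^{h-1}}\ \mathbb E\Big[\sum_{x\notin L}\mathbf 1[Bx=A_Wx]\,(-1)^{\Theta(x)}\ \Big|\ \mathcal E\Big].$$
The prefactor is at most 1. In this expectation the distribution of $(B,y,R)$ does not depend on $A$. Averaging over $A$ gives
$$\frac\varepsilon2\le\mathbb E_B\Big[\max_{y,\ R:B_R=B}\Big|\sum_{x\notin L}\mathbb E_A\,\mathbf 1[Bx=A_Wx]\,(-1)^{\Theta(x)}\Big|\ \Big|\ \mathcal E\Big].\tag5$$

*Removing heavy terms.* Let $\tau=2^{-\beta t/8}$ and $\rho(x,z)=\Pr_A[A_Wx=z]$. Call $(A,x)$ *heavy* if $p_x^S(G_Ax)\ge2^t/|H|$ or $\rho(x,A_Wx)>\tau$. For uniform $x$, the first condition has probability at most $2^{-c_0t}$.

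For the second, note that an alternating matrix of rank $d$ is a sum of $d/2$ terms $ab^T+ba^T$. So at most $2^{\beta t^2/4}$ alternating matrices have rank at most $\beta t/4$. With $A'$ an independent copy of $A$,
$$\mathbb E_{A,x}\,\rho(x,A_Wx)=\mathbb E\,2^{-\operatorname{rank}(A_W+A'_W)}\le2^{-\beta t/4}+\frac{2^{\beta t^2/4}}{|S|}\le2\tau^2.$$
By Markov's inequality the second condition has probability at most $2\tau$. Taking absolute values and using Eq. (1), heavy pairs contribute at most $2^h(2^{-c_0t}+2\tau)$ to Eq. (5).

*Reducing the choices of $y$.* The remaining terms sum to $\Phi_{f_y}(R)$, where
$$f_y(x,z)=\sum_{v:\,v_W=z}\varphi(x,v)(-1)^{y\cdot v},$$
$$\varphi(x,v)=\mathbb E_A\,\mathbf 1[G_Ax=v,\ x\notin L,\ (A,x)\text{ not heavy}]\,(-1)^{Q_A(x)}.$$
Each $f_y$ satisfies the hypotheses of Lemma 3.

If $y'\in H^\perp$, then $y'\cdot G_Ax$ is the same linear function of $x$ for all $A\in S$, and it can be absorbed into $R$. We may therefore restrict $y$ to $|H|$ coset representatives of $H^\perp$.

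Now $|\varphi(x,v)|\le\min\{p^S_x(v),2^t/|H|\}$, and $\varphi(x,\cdot)$ is supported on one coset of $H$. Parseval's identity gives
$$\sum_y\sum_{x,z}f_y(x,z)^2=|H|\sum_{x,v}\varphi(x,v)^2\le2^t\sum_{x,v}p_x^S(v)=2^{2t}.$$
Hence at most $2^{5t}$ representatives have $\sum_{x,z}f_y^2>2^{-3t}$. For all the others, Cauchy–Schwarz gives $|\Phi_{f_y}(R)|\le2^{-t}$ for every $R$.

*The union bound.* Each $B$ corresponds to $2^t$ forms $R$, and conditioning on $\mathcal E$ costs a factor of at most $2^{(h-1)t}$. Bound the maximum of $m$th powers by their sum, and apply Jensen's inequality and Lemma 3. The $2^{5t}$ exceptional representatives then contribute at most
$$\big(2^{(h-1)t}\,2^{5t}\,2^t\,4^{m^2}\tau^{m/8}\big)^{1/m}=4^m2^{-\beta t/128}.$$
Equation (5) now implies
$$\varepsilon/2\le2^h(2^{-c_0t}+2\tau)+2^{-t}+4^m2^{-\beta t/128},$$
which is false for large $t$. ∎

## VI. Generalizing to the whole graph

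**Lemma 6.** For any response rule, at most $2^{3n^2/K}$ graphs in $\mathcal G$ have $|F(A)|\ge2\varepsilon$.

*Proof.* Fix such a graph, and call $W$ *good* if $|F_W(A)|\ge\varepsilon$. Since $|F_W|\le1$, at least a fraction $\varepsilon$ of transversals are good. We greedily cover the $N$ free vertex pairs by good transversals.

Suppose at least $N/K$ pairs are uncovered. The number of them inside a uniform $W$ has mean $\mu\ge N/(K\ell^2)=t(t-1)/(2K)$. Changing one vertex of $W$ changes this number by at most $t-1$. By McDiarmid's inequality [14], it is at most $\mu/2$ with probability at most
$$\exp\Big(-\frac{2(\mu/2)^2}{t(t-1)^2}\Big)\le e^{-\beta t/8}<\varepsilon.$$
So some good transversal covers more than $N/(2K\ell^2)$ new pairs. After at most $2K\ell^2$ steps, fewer than $N/K$ pairs are uncovered.

The graph is specified by three pieces of data:

1. The list of transversals, which takes $O(n)$ bits.
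2. Their submatrices, which take at most $2K\ell^2\beta t^2\le2n^2/K$ bits by Lemma 5.
3. The uncovered entries, which take at most $n^2/(2K)$ bits.

For large $n$ the total is at most $3n^2/K$. ∎

**Theorem 2.** For every $\delta\in(0,1/2)$ and $h\ge1$ there is $c>0$ such that the following holds for all large $n$. Consider any model with at most $cn$ qubits and $\log|\Lambda|\le(1/2-\delta)n^2$, and let $A$ be uniform in $\mathcal G$.

(i) In the test, the model returns a possible outcome with probability at most $2^{-h}+2^{-cn}$.

(ii) For $h=1$ and uniform settings independent of $A$, its cross-entropy score satisfies $|\mathbb E[2^np]-1|\le2^{-cn}$. The quantum value is $2-o(1)$.

*Proof.* Let the model have $q$ qubits, and fix $\lambda$. Each fixed $q$-qubit state defines a response rule. Consider the states $\mathbb I/2^q$ and $(\mathbb I\pm P)/2^q$, where $P$ runs over the non-identity Pauli operators. Call $A$ *exceptional for $\lambda$* if $|F(A)|\geq2\varepsilon$ for one of these rules. By Lemma 6, at most $2\cdot4^q2^{3n^2/K}$ graphs are exceptional.

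The score is linear in the stored state $\sigma=2^{-q}\sum_P\operatorname{Tr}(\sigma P)P$. Each $P/2^q$ is either a listed state or half the difference of two listed states. A non-exceptional graph therefore has score at most $2\cdot4^q\varepsilon$ in absolute value, whichever $\sigma$ is stored for it.

Every pair $(A,\lambda)$ has probability at most $2^{-N}$. By Eq. (2) and $\delta\ge5/K$, the graph is exceptional for the prepared $\lambda$ with probability at most
$$|\Lambda|\cdot2\cdot4^q\,2^{3n^2/K-N}\le2\cdot4^q\,2^{-n^2/K}.$$
The mean score is thus at most $2\cdot4^q(\varepsilon+2^{-n^2/K})$ in absolute value. Since $t=\Theta(n)$, this is at most $2^{-cn}/2$ when $q\le cn$ and $c$ is small enough. Equations (3) and (4) give the two claims. ∎

### A. Relation to communication and to ψ-epistemic models

**Corollary 1.** Suppose Alice holds an $n$-vertex graph, Bob holds a choice of $X$ or $Z$ for each qubit, and Bob must output a possible outcome. For every fixed worst-case success probability $\eta\in(0,1]$, the randomized one-way communication complexity is $(1/2+o(1))n^2$. The same holds if Alice may also send $o(n)$ qubits.

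*Proof.* Alice can send the graph in $\binom n2$ bits. For the lower bound, choose $h$ with $2^{-h}<\eta$ and apply Theorem 2(i) for each $\delta>0$. ∎

**Corollary 2.** Consider any ontological model, of any size, that never gives an impossible outcome for single-qubit $X$ and $Z$ measurements on graph states. For uniform $A\in\mathcal G$, the mutual information between $A$ and $\lambda$ is at least $(1/2-\delta)n^2$.

*Proof.* If $\lambda$ lies in the support of $A$, its response rule has $F(A)=1$. Lemma 6 bounds the entropy of $A$ given $\lambda$ by $3n^2/K$. Now apply Eq. (2). ∎

## VII. Discussion

The two readings of the question in Ref. [3] have opposite answers. A ψ-epistemic model can avoid fixing any generator at preparation, and it can make all non-orthogonal states overlap. It cannot save a constant fraction of the $n^2/2$ bits that describe a stabilizer state. This remains so without entangling measurements, without an update rule, and with an error probability close to one.

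Theorem 2 is asymptotic, and the constant $c$ obtained from Lemma 4 is extremely small. We have not determined the second-order term in the classical cost, or the trade-off when the quantum memory is a large fraction of $n$. Our hard graphs also contain a fixed ancilla structure. Whether the same bound holds on average over all graphs remains open.

## Appendix A: Proof of the moment bound

We prove Lemma 3. Expanding moments over self-dual codes is familiar from the representation theory of the Clifford group [15].

Let $\hat f(x,u)=\sum_zf(x,z)(-1)^{u\cdot z}$ and $a(u,v)=\hat f(u+v,u)$. Then $|\hat f|\le1$, and for every $x$,
$$\mathbb E_u\hat f(x,u)^2=\sum_zf(x,z)^2\le\tau.\tag{A1}$$
Fourier inversion gives $\Phi_f(R)=2^{-t}\sum_{u,v}a(u,v)(-1)^{R(u)+R(v)}$.

By Lemma 1(a), a term of the $m$th power survives averaging only if $\sum_{i\le m}(u_iu_i^T+v_iv_i^T)=0$. This says that the $t$ rows of the matrix $[u_1\cdots u_m\ v_1\cdots v_m]$ span a self-orthogonal code of length $2m$. Such a code lies in a self-dual code $\mathcal C$, which has dimension $m$. There are at most $4^{m^2}$ choices of $\mathcal C$, and $2^{tm}$ matrices with rows in each. Hence
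$$\mathbb E\,\Phi_f^m\le\sum_{\mathcal C}\mathbb E\prod_{i=1}^m|a(u_i,v_i)|,$$
where on the right the rows are independent and uniform in $\mathcal C$.

Fix $\mathcal C$, and let $\bar u_i,\bar v_i$ be its coordinate functionals. Start with $V=0$. While some $i$ has $\bar u_i\notin V+\langle\bar u_i+\bar v_i\rangle$, append $i$ to a list $I$ and add $\bar u_i$ and $\bar v_i$ to $V$.

When this process stops, $V$ contains $\bar u_i$ or $\bar v_i$ for every $i$. The subcode annihilated by $V$ is thus supported on at most $m$ coordinates. Being self-orthogonal, it has dimension at most $m/2$. Its dimension is also at least $m-2|I|$, so $|I|\ge m/4$.

For $i\in I$, the vector $u_i$ is uniform given $u_i+v_i$ and the pairs earlier in the list. Bound the factors outside $I$ by 1, and average the others from last to first. By Eq. (A1) each contributes at most $\sqrt\tau$. The expectation is therefore at most $\tau^{m/8}$. ∎

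## Appendix B: Proof of the regularity lemma

We prove Lemma 4. The extremal choice below is a linear-algebraic version of the dense restrictions of Ref. [16]. Reducing correlations by conditioning is an idea used, for example, in Ref. [17].

**Choice of $S$.** Choose a non-empty $S\subseteq S_0$ maximizing $|S|\,2^{-\alpha t\dim H(S)}$, and write $H=H(S)$. Comparison with $S_0$ gives $|S|\ge2^{-\alpha t\nu}|S_0|$.

Let $Y$ be a $j$-dimensional space of linear functionals on $H$, and let $G'\in S$. Then
$$\Pr_{G\in S}\big[\xi\circ(G+G')=0\text{ for all }\xi\in Y\big]\le2^{-\alpha tj}.\tag{B1}$$
This follows from maximality, because the matrices in this event form a set $S'$ with $\dim H(S')\le\dim H-j$.

Fix an odd integer $k\ge\max(3,2\ell/\alpha)$, and put $J=8k\ell$ and $C=2kJ$. Call $T\subseteq S$ *large* if $|T|\ge2^{-C\nu}|S|$.

**A Fourier bound.** For large $T$ we claim that
$$\chi(T):=\sum_{\xi\in H^*}\Pr_{G,G'\in T}[\xi\circ(G+G')=0]^k\le2^{kC+1}.\tag{B2}$$
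Draw $k$ independent pairs from $T$, and let $d$ be the dimension of the space of functionals annihilating all $k$ differences. Then $\chi(T)=\mathbb E\,2^d$. There are at most $2^{\nu j}$ subspaces of dimension $j$, so Eq. (B1) gives
$$\Pr[d\ge j]\le2^{\nu j}\,2^{k(C\nu-\alpha tj)}\le2^{\nu(kC-j)}.$$
Summing over $j>kC$ proves Eq. (B2) for $\nu\geq2$.

**An increment step.** Define
$$w(T,D)=\Pr_{G\in T,\,x}\big[p^T_x(Gx)\ge2^D/|H|\big].$$
Suppose that $T$ is large, $D\ge t$, and $w=w(T,D)$ satisfies $w^{k+1}\ge2^{-t/16}$. We claim that some $T'\subseteq T$ has
$$|T'|\ge2^{-2k\nu}|T|,\qquad w\big(T',D+t/(8k)\big)\ge w^{k+1}/(2k).\tag{B3}$$

Take independent uniform $x_1,\dots,x_k$ and a uniform $G\in T$. Put $v_i=Gx_i$, $x_0=\sum_{i=1}^kx_i$ and $v_0=\sum_{i=1}^kv_i$. Let $\mathsf P$ be the resulting distribution. Let $E$ be the event that $p^T_{x_i}(v_i)\ge2^D/|H|$ for all $i=0,\dots,k$.

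For fixed $G$, the event says that $x_0,\dots,x_k$ all lie in a certain set $X_G$. Its probability is $\sum_u\widehat{\mathbf 1}_{X_G}(u)^{k+1}$, with Fourier coefficients normalized as averages. Since $k+1$ is even, this is at least the $(k+1)$th power of the density of $X_G$. Jensen's inequality gives $\mathsf P(E)\ge w^{k+1}$.

Let $\widetilde{\mathsf P}$ be the distribution in which, given the $x_i$, the vectors $v_1,\dots,v_k$ are instead drawn independently from $p^T_{x_i}$. Parseval's identity gives
$$\mathbb E_x\,|H|\sum_v\widetilde{\mathsf P}(v_0=v\mid x)^2=\chi(T).$$
Given the $x_i$, the event $E$ confines $v_0$ to at most $2^{-t}|H|$ values. By Cauchy–Schwarz and Eq. (B2), $\widetilde{\mathsf P}(E)\le(2^{-t}\chi(T))^{1/2}\le2^{-t/4}$ for large $t$.

It follows that, with $\mathsf P$-probability at least $w^{k+1}-2^{-t/8}$, the event $E$ holds and the likelihood ratio $\mathsf P/\widetilde{\mathsf P}$ exceeds $2^{t/8}$. By the chain rule this ratio is
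$$\prod_{i=1}^k\frac{p^{T_i}_{x_i}(v_i)}{p^T_{x_i}(v_i)},\qquad T_i=\{G'\in T:G'x_j=v_j\text{ for }1\le j<i\}.$$
Some factor therefore exceeds $2^{t/(8k)}$, and for that index $p^{T_i}_{x_i}(v_i)\ge2^{D+t/(8k)}/|H|$.

Given the earlier $x_j$ and $v_j$, the matrix $G$ is uniform in $T_i$ and $x_i$ is independent of it. Hence for some fixed $i$,
$$\mathbb E\,w\big(T_i,D+t/(8k)\big)\ge(w^{k+1}-2^{-t/8})/k.$$
Given the $x_j$, there are at most $2^{k\nu}$ possible sets $T_i$. Those smaller than $2^{-2k\nu}|T|$ thus have total probability at most $2^{-k\nu}$. Discarding them leaves a set satisfying Eq. (B3) for large $t$.

**Iteration.** Put $c_0=(k+2)^{-J}/16$, and suppose that $w(S,t)>2^{-c_0t}$. For large $t$ we have $1/(2k)\ge2^{-c_0t}$. Induction using Eq. (B3) then gives, for each $j\le J$, a set $S^{(j)}$ with
$$|S^{(j)}|\ge2^{-2kj\nu}|S|,\qquad w\big(S^{(j)},\,t+jt/(8k)\big)\ge2^{-c_0(k+2)^jt}.$$
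Our choices of $C$ and $c_0$ ensure that the hypotheses of the increment step hold at every $j<J$.

At $j=J$ the threshold is $2^{t+\nu}/|H|>1$, so the probability on the left is zero. This contradiction shows that $w(S,t)\le2^{-c_0t}$. ∎
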